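# Optimal Hardy weights for operators of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agmon asked for Hardy weights that are as large as possible. The existing general constructions rest on the maximum principle, so they exclude higher-order and magnetic operators. We prove that every irreducible, locally compact energy form on a noncompact space, with a core of compactly supported functions, has a strictly positive optimal Hardy weight. In fact a generic Hardy weight is optimal. For arbitrary powers $L^\sigma$ of Laplacians on graphs and manifolds we give explicit optimal weights, and on graphs we classify all of them. On $\mathbb Z^d$ we obtain optimal Hardy–Rellich inequalities in every $\ell^p$, $1<p<\infty$, for every order below $d/p$.

## 1. Introduction

Let $X$ be a noncompact, locally compact, separable metric space with a Radon measure $m$ of full support. The main examples are infinite countable sets and noncompact manifolds.

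An *energy space* is a nonzero real or complex Hilbert space $\mathcal H\subset L^2_{\rm loc}(X,m)$ such that the restriction $\mathcal H\to L^2(K)$ is compact for every compact $K$. We write $Q(\cdot,\cdot)$ for its inner product and put $Q(\varphi)=Q(\varphi,\varphi)$. A measurable $w\ge0$ is a *Hardy weight* if

$$\int w|\varphi|^2\,dm\le Q(\varphi)\qquad(\varphi\in\mathcal H).$$

By Fatou's lemma it suffices to check this on a dense subspace. The weight is

- *critical* if every Hardy weight $w'\ge w$ equals $w$ a.e.;
- *attained* if equality holds for some nonzero $\varphi\in\mathcal H$;
- *optimal* if it is critical and not attained.

For Schrödinger operators this is the usual notion, "critical and null-critical". It implies optimality near infinity (Remark 2.2).

### Previous results

Devyver, Fraas and Pinchover [DFP] answered Agmon's question [A] for real second-order elliptic operators. Their weights may vanish. Das, Keller and Pinchover [DKP] obtained strictly positive ones under conditions on the potential and on a Green potential.

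On graphs, the construction of Keller, Pinchover and Pogorzelski [KPP1] was extended by Hake, Keller and Pogorzelski [HKP3]. Their result covers all transient graphs without killing term, and graphs with killing under an additional condition.

Ciaurri and Roncal [CR] introduced quotients of Riesz kernels as Hardy weights for the discrete operator $(-\Delta)^\sigma$. For $\sigma\le1$, optimality of such quotients is known on $\mathbb Z$ [KN], on $\mathbb N$ [DF], on $\mathbb Z^d$ [HKP1], and on graphs with suitable heat kernel bounds [HKP2]. Das and de la Fuente-Fernández [DF] asked for a method for $\sigma>1$ and for the complete class of optimal weights.

Štampach and Wacławek settled the range $1<\sigma<3/2$ on $\mathbb N$ [SW4] and treated other higher-order half-line problems [SW1–SW3]. Their arguments are one-dimensional. On $\mathbb Z^d$, Rellich inequalities and large-$d$ asymptotics of their constants are known [KPP3, G, HY]. To our knowledge, no optimal Rellich weight on $\mathbb Z^d$ was known, nor any general existence theorem for higher-order or magnetic operators.

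### Existence

For measurable $S\subset X$, let $\mathcal H_S=\{\varphi\in\mathcal H:\varphi=0\text{ a.e. outside }S\}$. Consider two conditions.

- **(D)** Compactly supported elements are dense in $\mathcal H$.
- **(I)** If $\mathcal H$ is the orthogonal sum $\mathcal H_S\oplus\mathcal H_{X\setminus S}$, then $S$ or $X\setminus S$ is null.

Let $\mathcal W$ be the set of continuous Hardy weights, with the topology of locally uniform convergence.

**Theorem A.** *If an energy space satisfies (D) and (I), then its strictly positive optimal Hardy weights form a dense $G_\delta$ subset of $\mathcal W$.*

No maximum principle or sign condition is assumed.

**Corollary B.** *Each of the following has a strictly positive continuous optimal Hardy weight. Here $\mathcal H$ is the completion of $C_c^\infty$ in (i) and of the finitely supported functions in (ii) and (iii).*

*(i) A formally self-adjoint scalar elliptic operator of order $2k\ge2$, with smooth complex coefficients, on a connected noncompact manifold, provided it has some strictly positive continuous Hardy weight.*

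*(ii) A subcritical Schrödinger operator on an infinite connected weighted graph, not necessarily locally finite.*

*(iii) An infinite Hermitian matrix whose graph of nonzero entries is connected and locally finite, provided it has some strictly positive Hardy weight.*

For example, (i) covers clamped polyharmonic operators on arbitrary bounded domains. It also applies to magnetic Schrödinger operators.

### Explicit weights and classification

Let $L\ge0$ be self-adjoint on real $L^2(X,m)$. Assume that $P_t=e^{-tL}$ has a strictly positive, jointly continuous heat kernel $p_t(x,y)$ satisfying the semigroup law pointwise. Assume also that for every compact $K$,

$$p_1(x,z)\le C_K\,p_2(y,z)\qquad(x,y\in K,\ z\in X).\tag{H}$$

For the Laplacian of any connected graph, (H) follows from the semigroup law. On any connected Riemannian manifold it is the local parabolic Harnack inequality.

Let $\sigma>0$. Call $L^\sigma$ *subcritical* if the form $\|L^{\sigma/2}\varphi\|^2$ has a nonzero Hardy weight on $D(L^{\sigma/2})$. The completion $\mathcal H_\sigma$ of this domain is then an energy space (Lemma 3.1), and optimality refers to $\mathcal H_\sigma$. For $f\ge0$ and $\alpha>0$ put

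$$L^{-\alpha}f=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}P_tf\,dt,\qquad G=L^{-\sigma}.$$

Fix $o\in X$ and a nonzero $\rho\in C_c(X)$ with $\rho\ge0$. On a graph one may take $\rho=1_{\{o\}}$.

**Theorem C.** *The following weights are continuous, strictly positive and optimal for $L^\sigma$.*

*(a) Suppose $p_t(o,o)\asymp t^{-D/2}$ for $t\ge1$. Then $L^\sigma$ is subcritical exactly when $\sigma<D/2$, and in this whole range one may take*

$$w=\frac{L^{-(D-2\sigma)/4}\rho}{L^{-(D+2\sigma)/4}\rho}.$$

*(b) Suppose $p_t(o,o)\asymp e^{-\lambda_0t}t^{-2\beta}$ for $t\ge 1$, with $\lambda_0,\beta>0$. For every $\sigma>0$ one may take $w=f/Gf$ with $f=\int_0^\infty t^{\beta-1}e^{\lambda_0t}P_t\rho\,dt$.*

*(c) Suppose only that $L^\sigma$ is subcritical and that $\inf\operatorname{spec}L$ is not an eigenvalue. Put $h(t)=\langle\rho,GP_t\rho\rangle$ and $t_0=0$. Let $t_{k+1}$ be the least $t>t_k$ with $h(t_k+t)=\frac12\sqrt{h(2t_k)h(2t)}$. Then one may take $w=f/Gf$ with*

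$$f=\sum_{k\ge0}h(2t_k)^{-1/2}P_{t_k}\rho .$$

In (c), the eigenvalue condition is automatic when $\inf\operatorname{spec}L=0$.

Part (a) uses the heat kernel at a single point. With $D=3$ it recovers the optimal Riesz quotient on $\mathbb N$ from [DF, SW4] for all $0<\sigma<3/2$. It also covers all subcritical orders on

- Dirichlet orthants $\mathbb N^k\times\mathbb Z^{d-k}$, with $D=d+2k$;
- Cayley graphs of polynomial growth of degree $D$ [HS];
- almost every supercritical percolation cluster in $\mathbb Z^d$, with $D=d$ [Ba].

Part (b) covers all orders on hyperbolic space, with $\beta=3/4$ [DM].

Call a nonzero $f\ge0$ *admissible* if $f$ and $Gf$ are finite a.e. Put

$$\mathcal E_f(\eta)=\tfrac12\iint f(x)G(x,y)f(y)\,(\eta(x)-\eta(y))^2\,dm(x)\,dm(y).$$

Call an admissible $f$ *recurrent* if there are $\eta_n\ge0$ with $\int\eta_n^2f\,Gf\,dm<\infty$, such that $\eta_n\to1$ a.e. on $\{f>0\}$ and $\mathcal E_f(\eta_n)\to0$. This is the usual energy criterion for recurrence of the Markov chain with transition density $G(x,y)f(y)/Gf(x)$. The invariant measure of that chain has total mass $\langle f,Gf\rangle$.

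**Theorem D.** *Let $X$ be discrete and $L^\sigma$ subcritical. The critical weights of $L^\sigma$ are exactly the quotients $f/Gf$ with $f$ recurrent. Such a weight is optimal exactly when $\langle f,Gf\rangle=\infty$, that is, when the chain is null recurrent.*

### The lattice

Let $L=-\Delta$ on $\mathbb Z^d$, and let $R_\alpha=L^{-\alpha}1_{\{0\}}$ for $0<\alpha<d/2$. For $1<p<\infty$ put

$$q=\frac p{p-1},\qquad a=\frac d{2p},\qquad b=\frac d{2q}.$$

**Theorem E.** *Let $0<s<a$. Then*

$$\sum_{\mathbb Z^d}|(-\Delta)^s\varphi|^p\ \ge\ \sum_{\mathbb Z^d}w|\varphi|^p,\qquad w=\frac{R_{a-s}}{(R_s*R_a^{\,q-1})^{p-1}},$$

*for all finitely supported $\varphi$. The weight is critical and is not attained in the completion. For no $\varepsilon>0$ and no finite set $K$ does the inequality hold with $(1+\varepsilon)w$ for all $\varphi$ vanishing on $K$. Moreover,*

$$w(x)\sim\left(4^s\frac{\Gamma(a)\Gamma(b+s)}{\Gamma(b)\Gamma(a-s)}\right)^p|x|^{-2sp}\qquad(|x|\to\infty).$$

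This is Herbst's continuum constant [He]. For example, for $d\ge5$ the bilaplacian on $\ell^2(\mathbb Z^d)$ has the optimal weight

$$R_{d/4-1}/R_{d/4+1}\sim \tfrac1{16}d^2(d-4)^2|x|^{-4}.$$

The constant is sharp at infinity. We do not determine the best global constant for the pure power weight.

**Sources of ideas.** The category argument is in the spirit of Simon's Wonderland theorem [Si]. That $f/Gf$ is a Hardy weight is Schur's test. For Markovian forms, weights built from heat kernel mixtures appear in [BDK], and criticality of $f/Gf$ is studied in [TU]. Positive-critical weights on graphs are characterized in [HKP2]. Theorem D parallels Vere-Jones's theory of nonnegative matrices [VJ]. The main new steps are Lemmas 2.1 and 4.1.

## 2. Generic weights are optimal

Let $v$ be real, with $|v|$ bounded by a multiple of a Hardy weight. Define a bounded self-adjoint operator $A_v$ on $\mathcal H$ by

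$$Q(A_v\varphi,\psi)=\int v\varphi\bar\psi\,dm.$$

A Hardy weight $w$ satisfies $0\le A_w\le1$. It is attained exactly when $1$ is an eigenvalue of $A_w$.

For $\chi\in C_c(X)$ the operator $A_\chi$ is compact. Choose nonnegative $\chi_j\in C_c(X)$ with no common zero, and $\varepsilon_j>0$ with $\sum\varepsilon_j(\|\chi_j\|_\infty+\|A_{\chi_j}\|)\le1$. Then $\omega=\sum\varepsilon_j\chi_j$ is a strictly positive continuous Hardy weight, and the embedding $\mathcal H\to L^2(\omega m)$ is compact.

Let $B$ be the Banach space of real continuous $v$ with $\|v\|_B=\sup|v|/\omega<\infty$. It contains all real functions in $C_c(X)$. For $v\in B$ the operator $A_v$ is compact and $\|A_v\|\le\|v\|_B$.

On the open cone $B_+=\{v\in B:\inf v/\omega>0\}$ put

$$\lambda(v)=\|A_v\|>0,\qquad E_v=\ker(A_v-\lambda(v)).$$

The space $E_v$ is nonzero and finite-dimensional. Let $S_v=\bigcup_i\{e_i\ne0\}$, where $(e_i)$ is a basis of $E_v$. Up to null sets, $S_v$ does not depend on the basis.

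The next lemma replaces both the maximum principle and unique continuation.

**Lemma 2.1.** *Under (I), the set of $v$ with $m(X\setminus S_v)=0$ is dense in $B_+$.*

*Proof.* Let $U\subset B_+$ be open and nonempty.

*Step 1: choice of $v$.* The function $\dim E_v$ is upper semicontinuous. Replacing $U$ by the open subset where it is minimal, we may assume it is constant. The orthogonal projection $\Pi_v$ onto $E_v$ is then locally a Riesz projection with a fixed contour. Hence $\Pi_v$ and $\lambda(v)$ depend analytically on $v\in U$.

Fix a probability measure $\pi$ equivalent to $m$. The function $v\mapsto\pi(S_v)$ is lower semicontinuous on $U$. Indeed, if $v_n\to v$ and $(e_i)$ is a basis of $E_v$, then $\Pi_{v_n}e_i\to e_i$ in $\mathcal H$. The convergence holds a.e. along subsequences, and Fatou's lemma applies.

A real lower semicontinuous function on an open subset of a Banach space has a point of continuity. Let $v\in U$ be such a point. Write $S,E,\Pi,\lambda,A$ for the objects attached to $v$, and fix a basis $(e_i)$ of $E$.

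*Step 2: first-order perturbations stay in $\mathcal H_S$.* Fix $g\in B$. For some $\tau>0$ the series

$$e_i(t):=\Pi_{v+tg}e_i=\sum_{k\ge0}t^ke_{i,k}$$

converge absolutely in $\mathcal H$ for $|t|\le\tau$. Therefore $\sum_k\tau^k|e_{i,k}(x)|<\infty$ for a.e. $x$.

Put $S'=S\cup\bigcup_i\{e_{i,1}\ne0\}$. For a.e. $x\in S'$, at least one of the power series $t\mapsto e_i(t)(x)$ is nontrivial, so it has only countably many zeros. By Fubini's theorem, $\pi(S_{v+tg})\ge\pi(S')$ for a.e. small $t$. Continuity at $v$ forces $\pi(S')=\pi(S)$. Thus $e_{i,1}\in\mathcal H_S$.

Differentiating the eigenvalue equation at $t=0$ gives

$$(\lambda-A)e_{i,1}=A_ge_i-\lambda'e_i$$

for some real $\lambda'$. The operator $M=(\lambda-A+\Pi)^{-1}$ is bounded, self-adjoint and invertible, and it is the identity on $E$. Since $E\subset\mathcal H_S$, we obtain

$$MA_ge_i=e_{i,1}+\lambda'e_i-\Pi e_{i,1}\in\mathcal H_S.\tag{2.1}$$

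*Step 3: $S$ splits $\mathcal H$.* Let $N$ be the closed span of all $A_ge_i$ with $g\in B$. A vector $\psi$ is orthogonal to $N$ exactly when $e_i\bar\psi=0$ a.e. for all $i$. Hence

$$N=(\mathcal H_{X\setminus S})^\perp .$$

It follows that $A\mathcal H_S\subset N$, and in particular $E\subset N$. By (2.1), $MN\subset\mathcal H_S$.

For $\varphi\in N$, the vector $\psi=M\varphi$ lies in $\mathcal H_S$, so

$$\lambda\psi=\varphi+A\psi-\Pi\psi\in N.$$

Thus $N$ is invariant under $M$. Since $M$ is self-adjoint and invertible, $N=MN\subset\mathcal H_S$.

Finally, $\mathcal H=N\oplus\mathcal H_{X\setminus S}$ and $\mathcal H_S\cap\mathcal H_{X\setminus S}=0$, so $N=\mathcal H_S$. As $m(S)>0$, condition (I) gives $m(X\setminus S)=0$. ∎

### Proof of Theorem A

By Fatou's lemma, $\mathcal W$ is closed in the Fréchet space $C(X)$. It is therefore a Baire space. We show that criticality, non-attainment and strict positivity each define a dense $G_\delta$. Let $(K_j)$ be a compact exhaustion of $X$.

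*Critical weights are dense.* If $v\in B_+$ and $m(X\setminus S_v)=0$, then $v/\lambda(v)$ is critical. Indeed, a Hardy weight $w'\ge v/\lambda(v)$ satisfies $\int(w'-v/\lambda(v))|e|^2\le0$ for every $e\in E_v$.

Let $w\in\mathcal W$, let $K$ be compact, and let $0<\varepsilon<1/2$. Choose $\chi\in C_c(X)$ with $1_K\le\chi\le1$. Then

$$v_0=(1-2\varepsilon)\chi w+\varepsilon\omega\in B_+,\qquad\lambda(v_0)\le1-\varepsilon.$$

Since $X$ is noncompact, there is a nonzero $g\ge0$ in $C_c(X\setminus K)$. By (I), the elements of $\mathcal H$ cannot all vanish on $\{g>0\}$, so $A_g\ne0$. Hence $\lambda(v_0+cg)=1$ for some $c>0$.

By Lemma 2.1, $v_0+cg$ is a limit in $B$ of critical weights $v/\lambda(v)$. On $K$ it equals $(1-2\varepsilon)w+\varepsilon\omega$. As $K$ and $\varepsilon$ are arbitrary, density follows.

*Critical weights form a $G_\delta$.* Let $F_j$ be the set of $w\in\mathcal W$ such that $w+v$ is a Hardy weight for some measurable $v$ with $0\le v\le1_{K_j}$ and $\int v\ge1/j$. The noncritical weights are exactly $\bigcup_jF_j$.

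Suppose $w_n\in F_j$ and $w_n\to w$. A subsequence of the corresponding $v_n$ converges weak-* in $L^\infty(K_j)$ to some $v$ obeying the same constraints. By Fatou's lemma $w+v$ is a Hardy weight. So $F_j$ is closed.

*Non-attained weights form a dense $G_\delta$.* They are dense because $(1-\varepsilon)w$ is never attained. If $\varphi\in\mathcal H$ is supported in a compact set $K$, then

$$\|(A_w-A_{w'})\varphi\|_{\mathcal H}\le C_K\sup_K|w-w'|\,\|\varphi\|_{\mathcal H}.$$

By (D) and the bound $\|A_w\|\le1$, the map $w\mapsto A_w$ is strongly continuous on $\mathcal W$. So is $w\mapsto A_w^n$ for each $n$.

The space $\mathcal H$ is separable, since it admits a compact injection into $L^2(\omega m)$. Let $(\varphi_j)$ be dense in it. The function

$$w\mapsto\inf_nQ(A_w^n\varphi_j,\varphi_j)$$

is nonnegative and upper semicontinuous, so its zero set is a $G_\delta$. Its value is the squared norm of the projection of $\varphi_j$ onto $\ker(1-A_w)$. Hence $w$ is not attained exactly when all these functions vanish at $w$.

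*Strictly positive weights form a dense $G_\delta$.* The set of $w$ that are positive on $K_j$ is open. It is dense, because it contains $(1-\varepsilon)w+\varepsilon\omega$ for every $w\in\mathcal W$.

Baire's theorem completes the proof. ∎

**Remark 2.2 (optimality near infinity).** Let $w$ be a locally bounded optimal weight in any energy space. Then $\|A_w\|=1$, since otherwise a multiple of $\omega$ could be added to $w$. As $1$ is not an eigenvalue, there are weakly null unit vectors $\varphi_n$ with $\int w|\varphi_n|^2\to1$. They tend to $0$ in $L^2_{\rm loc}$. Hence $(1+\varepsilon)w1_{X\setminus K}$ is not a Hardy weight for any compact $K$ and $\varepsilon>0$.

If $X$ is discrete and $\mathcal H$ contains the finitely supported functions, then $1_K\varphi_n\to0$ in $\mathcal H$. The test functions can then be chosen to vanish on $K$.

**Remark 2.3.** Neither (I) nor (D) can be dropped. For $\mathcal H=\ell^2(\mathbb N)$, the only critical weight is $1$, and it is attained. For $\mathcal H=H^1(0,1)$ on $X=(0,1)$, every Hardy weight is integrable. Then $A_w$ is compact, and every critical weight is attained.

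### Proof of Corollary B

Condition (D) holds by definition. We check that the completion is an energy space satisfying (I).

(i) Call the operator $P$. The given weight yields a continuous map $\mathcal H\to L^2_{\rm loc}$. It is injective because $Q(\varphi,\psi)=\langle\varphi,P\psi\rangle$ for $\varphi\in\mathcal H$ and $\psi\in C_c^\infty$. For $\psi$ supported in a compact set $K$, this identity also gives

$$|\langle\varphi,P\psi\rangle|\le C_KQ(\varphi)^{1/2}\|\psi\|_{H^k}.$$

So $P$ maps $\mathcal H$ continuously into $H^{-k}_{\rm loc}$. Interior elliptic estimates give a continuous embedding $\mathcal H\subset H^k_{\rm loc}$, and Rellich's theorem gives local compactness.

If $\mathcal H=\mathcal H_S\oplus\mathcal H_{X\setminus S}$, then $1_S\psi\in H^1_{\rm loc}$ for every test function $\psi$. Thus $1_S\in H^1_{\rm loc}$, and $1_S$ is a.e. constant by connectedness.

(ii) Let $b$ be the edge weight. Subcriticality gives a positive supersolution $u$ that is not a solution. The ground state representation [KPP2] reads

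$$Q(\varphi)=\tfrac12\sum_{x,y}b(x,y)u(x)u(y)\left|\frac{\varphi(x)}{u(x)}-\frac{\varphi(y)}{u(y)}\right|^2+\sum_xV(x)|\varphi(x)|^2,$$

with $V\ge0$ and $V\ne0$. By connectedness, all point evaluations are bounded. If a $Q$-Cauchy sequence $\varphi_n$ tends to $0$ pointwise, Fatou's lemma gives $Q(\varphi_n)\le\liminf_kQ(\varphi_n-\varphi_k)\to0$. So the completion is a space of functions.

Local compactness is automatic on a discrete space. A splitting as in (I) forces $Q(1_{\{x\}},1_{\{y\}})=0$ for $x\in S$ and $y\notin S$. Hence (I) follows from connectedness.

(iii) Injectivity follows as in (i), and the remaining properties as in (ii). ∎

## 3. Powers of a heat generator

Put $\theta(t)=\langle\rho,P_t\rho\rangle$, a decreasing function. Every $g\in C_c(X)$ satisfies $|g|\le CP_1\rho$.

Apply $P_{t-1}$ to (H) and average over $y$ against $\rho$. This gives $p_t(x,\cdot)\le C_KP_{t+1}\rho$ for $x\in K$ and $t\ge1$. Using also $\rho\le CP_1\rho$, we get for $x,y\in K$

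$$P_t\rho(x)\le C_K\theta(t+1)\quad(t\ge0),\qquad p_t(x,y)\le C_K\theta(t)\quad(t\ge1).\tag{3.1}$$

Conversely, $\rho\le Cp_1(o,\cdot)$ gives $\theta(t)\le Cp_{t+2}(o,o)\le Cp_t(o,o)$. Thus $\theta(t)\asymp p_t(o,o)$ for $t\ge1$.

Write $T=L^{-\sigma/2}$. It has a strictly positive symmetric kernel. By Tonelli's theorem, $T^2=G$ and $TP_t=P_tT$ on nonnegative functions.

**Lemma 3.1.** *$L^\sigma$ is subcritical if and only if $\int_1^\infty t^{\sigma-1}\theta(t)\,dt<\infty$. In that case $\ker L=0$, and $\mathcal H_\sigma=T(L^2)$ is an energy space with $Q(Tg)=\|g\|^2$. If $f\ge0$ and $\langle f,Gf\rangle<\infty$, then $Gf\in\mathcal H_\sigma$ and*

$$Q(Gf,\varphi)=\int f\varphi\,dm\qquad(\varphi\in\mathcal H_\sigma).\tag{3.2}$$

*Proof.* Let $w\ne0$ be a Hardy weight. Choose a nonzero, bounded, compactly supported $f$ with $0\le f\le w$. Then $\langle f,\varphi\rangle^2\le C\|L^{\sigma/2}\varphi\|^2$. Taking $\varphi=(L+\varepsilon)^{-\sigma}f$ and letting $\varepsilon\downarrow0$ gives $\langle f,Gf\rangle\le C$. Since $\rho\le CP_1f$, we have $\theta(t)\le C\langle f,P_tf\rangle$. So the integral converges.

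Conversely, suppose the integral converges. By (3.1),

$$1_KG1_K=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}1_KP_t1_K\,dt$$

is a norm-convergent integral of compact operators. Since $\|Tf\|^2=\langle f,Gf\rangle$ for $f\ge0$, the operator $T1_K$ is bounded, and $(T1_K)^*(T1_K)=1_KG1_K$. Hence $T1_K$ and its adjoint $1_KT$ are compact on $L^2$.

The kernels of $T_\varepsilon=(L+\varepsilon)^{-\sigma/2}$ increase to that of $T$. So $T_\varepsilon g\to Tg$ in $L^2_{\rm loc}$ for $g\in L^2$, and in $L^2$ if $g$ has compact support. This forces $\ker L=0$. It then gives $TL^{\sigma/2}\varphi=\varphi$ for $\varphi\in D(L^{\sigma/2})$.

To see that $T$ is injective, let $Tg=0$ and $f\in C_c(X)$. Fubini's theorem applies because $\langle P_tT|f|,|g|\rangle<\infty$. It gives

$$0=\langle P_tf,Tg\rangle=\langle P_tTf,g\rangle=\int e^{-t\lambda}\lambda^{-\sigma/2}\,d\mu_{f,g}(\lambda)\qquad(t>0),$$

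where $\mu_{f,g}$ is the spectral measure. Uniqueness of the Laplace transform gives $\langle f,g\rangle=0$. Hence $g=0$.

Since $L^{\sigma/2}$ has dense range, the completion is $T(L^2)$. Finally, (3.2) is the identity $\langle Tf,g\rangle=\langle f,Tg\rangle$. ∎

In the rest of this section and in Lemma 4.1, $L^\sigma$ is subcritical.

**Proposition 3.2.** *Let $f$ be admissible, $u=Gf$ and $w=f/u$.*

*(a) $w$ is a Hardy weight. It is attained if and only if $\langle f,Gf\rangle<\infty$.*

*(b) If $f$ is recurrent, then $w$ is critical.*

*Proof.* (a) Put $g_0=Tf$. Then $Tg_0=u$, and $0<g_0<\infty$ a.e. For $g\in L^2$, the Cauchy–Schwarz inequality gives $(Tg)^2\le u\,T(g^2/g_0)$. Hence

$$\int w(Tg)^2\le\int f\,T(g^2/g_0)=\int g^2 .$$

The kernel of $T$ is strictly positive, so equality holds exactly when $g/g_0$ is constant. A nonzero such $g$ lies in $L^2$ exactly when $\|g_0\|^2=\langle f,Gf\rangle$ is finite.

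(b) Let $\eta\ge0$ satisfy $\int\eta^2fu<\infty$. Expanding the square gives

$$\mathcal E_f(\eta)=\int\eta^2fu-\langle\eta f,G(\eta f)\rangle,\tag{3.3}$$

with both terms finite. Put $\varphi=G(\eta f)$. By (3.2), $Q(\varphi)=\int\eta f\varphi$. Therefore

$$0\le\int w(\varphi-\eta u)^2=\int w\varphi^2-2Q(\varphi)+\int\eta^2fu .$$

Equivalently,

$$Q(\varphi)-\int w\varphi^2\le\mathcal E_f(\eta).$$

Apply this to the sequence $\eta_n$ in the definition of recurrence. By Fatou's lemma, $\varphi_n=G(\eta_nf)$ satisfies $\liminf\varphi_n\ge u>0$. If $v\ge0$ and $w+v$ is a Hardy weight, then

$$\int vu^2\le\liminf\int v\varphi_n^2\le\lim\mathcal E_f(\eta_n)=0 .$$

So $v=0$ a.e. ∎

### Proof of Theorem D

By Proposition 3.2, it remains to show that a critical weight $w$ equals $f/Gf$ for some recurrent $f$.

Subcriticality gives $w\ne0$. Fix $z$ with $w(z)>0$, and finite sets $K_n\uparrow X$ containing $z$. For $n\ge2$, let $\tau_n$ be the largest number for which

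$$w_n=(1-\tfrac1n)w1_{K_n}+\tau_n1_{\{z\}}$$

is a Hardy weight. The $\tau_n$ decrease to some $\tau\ge0$, and $w+\tau1_{\{z\}}$ is a Hardy weight. Hence $\tau=0$, and $w_n\to w$ pointwise.

By (3.2), $A_{w_n}\varphi=G(w_n\varphi)$. This finite-rank operator has norm $1$. The Perron–Frobenius theorem gives a finitely supported $f_n\ge0$ with

$$f_n=w_nGf_n,\qquad Gf_n(z)=1.$$

The normalization implies $f_n(x)\le1/(G(z,x)m(x))$. Pass to a subsequence with $f_n\to f$ pointwise. Then $f(z)=w(z)>0$, and $Gf(z)\le1$ by Fatou's lemma.

The elementary bound $\int_1^2(r-t)^{\sigma-1}1_{\{t<r\}}\,dt\le Cr^{\sigma-1}$ gives $\int_1^2P_tGf\,dt\le CGf$. Evaluating at $z$ shows that $Gf$ is finite everywhere. So $f$ is admissible.

Fatou's lemma also gives $wGf\le f$. Thus $f/Gf$ is a Hardy weight dominating $w$, and criticality yields $w=f/Gf$.

Finally, put $\eta_n=f_n/f$ on $\{f>0\}=\{w>0\}$. These functions are finitely supported and tend to $1$. Since $w_n\le w$ away from $z$, (3.3) gives

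$$\mathcal E_f(\eta_n)=\sum_{w_n>0}f_n^2\Big(\frac1w-\frac1{w_n}\Big)m\le m(z)f_n(z)^2\Big(\frac1{w(z)}-\frac1{w_n(z)}\Big)\to0 .$$

So $f$ is recurrent. ∎

## 4. Explicit weights

The function

$$h(t)=\langle\rho,GP_t\rho\rangle=\frac1{\Gamma(\sigma)}\int_0^\infty r^{\sigma-1}\theta(t+r)\,dr$$

is finite and decreasing, and $\langle P_s\rho,GP_t\rho\rangle=h(s+t)$. The next lemma builds cutoff functions in time rather than in space. This is why no off-diagonal or geometric estimate is needed.

**Lemma 4.1.** *Let $\mu$ be a Radon measure on $[0,\infty)$ with $\int h\,d\mu<\infty$, and put*

$$J(ds,dt)=h(s+t)\,\mu(ds)\,\mu(dt).$$

*Suppose $J$ has infinite mass. Suppose also that there are Borel functions $\psi_n:[0,\infty)\to[0,1]$ of bounded support, tending to $1$ pointwise, with*

$$\iint(\psi_n(s)-\psi_n(t))^2\,dJ\to0 .$$

*Let $f=\int P_t\rho\,\mu(dt)$. Then $f/Gf$ is a continuous, strictly positive, optimal Hardy weight.*

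*Proof.* We have $\theta(t+1)\le\Gamma(\sigma+1)h(t)$. So by (3.1), both $P_t\rho$ and $GP_t\rho$ are at most $C_Kh(t)$ on a compact set $K$. Dominated convergence, again using (3.1), shows that $f$ and $Gf$ are finite and continuous. They are strictly positive, since $\mu$ is not concentrated at $0$.

The mass of $J$ is $\langle f,Gf\rangle$. By Proposition 3.2(a), the weight is not attained.

Define

$$\eta_n=\frac1f\int\psi_n(t)P_t\rho\,\mu(dt).$$

Then $\eta_n\to1$ pointwise. The Cauchy–Schwarz inequality gives $\eta_n^2f\le\int\psi_n(t)^2P_t\rho\,\mu(dt)$. Hence

$$\int\eta_n^2f\,Gf\le\iint\psi_n(s)^2\,dJ\le\mu(\operatorname{supp}\psi_n)\int h\,d\mu<\infty .$$

On the other hand, $\langle\eta_nf,G(\eta_nf)\rangle=\iint\psi_n(s)\psi_n(t)\,dJ$. By (3.3) and the symmetry of $J$,

$$\mathcal E_f(\eta_n)\le\tfrac12\iint(\psi_n(s)-\psi_n(t))^2\,dJ\to0 .$$

So $f$ is recurrent, and Proposition 3.2(b) applies. ∎

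### Proof of Theorem C

Let $\zeta_n(y)=\min\{1,(2-y/n)_+\}$. Since $\|\zeta_n'\|_2^2=1/n$,

$$\int_{\mathbb R}(\zeta_n(y+r)-\zeta_n(y))^2\,dy\le r^2/n .\tag{4.1}$$

For integer $r$, the same bound holds with a sum over $y\in\mathbb Z$.

**Parts (a) and (b).** The subcriticality claims follow from Lemma 3.1. In (a), put $\lambda_0=0$ and $\beta=(D-2\sigma)/4$. In both cases the integral formula for $h$ gives

$$h(t)\asymp e^{-\lambda_0t}(1+t)^{-2\beta}\qquad(t\ge0).$$

Take $\mu(dt)=e^{\lambda_0t}t^{\beta-1}dt$. Then $\int h\,d\mu<\infty$. In the coordinates $s=e^y$, $t=e^{y'}$,

$$dJ\asymp\frac{e^{\beta(y+y')}}{(1+e^y+e^{y'})^{2\beta}}\,dy\,dy'\le e^{-\beta|y-y'|}\,dy\,dy'.$$

The reverse inequality holds up to a constant when $y,y'\ge0$, so $J$ has infinite mass. For $\psi_n(t)=\zeta_n(\log t)$, with $\psi_n(0)=1$, the energy in Lemma 4.1 is $O(1/n)$ by (4.1). The lemma proves (b). It also proves (a), where $f=\Gamma(\beta)L^{-\beta}\rho$ and $Gf=\Gamma(\beta)L^{-\beta-\sigma}\rho$.

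**Part (c).** Put $\lambda_0=\inf\operatorname{spec}L$. By the spectral theorem, $h(t)=\int e^{-t\lambda}\nu(d\lambda)$, where the finite measure $\nu$ is $\lambda^{-\sigma}$ times the spectral measure of $\rho$.

Every $g\in C_c(X)$ satisfies $\langle g,P_tg\rangle\le C\theta(t)$. So the spectral measure of $g$ is supported in $[\inf\operatorname{supp}\nu,\infty)$. Since $C_c(X)$ is dense in $L^2$, we get $\inf\operatorname{supp}\nu=\lambda_0$. By assumption, $\nu(\{\lambda_0\})=0$.

Consider the continuous function

$$\kappa(s,t)=\frac{h(s+t)}{\sqrt{h(2s)h(2t)}},\qquad\kappa(t,t)=1 .$$

For $\varepsilon>0$, the Cauchy–Schwarz inequality gives

$$h(s+t)\le\nu([\lambda_0,\lambda_0+\varepsilon])^{1/2}h(2t)^{1/2}+h(0)e^{-(\lambda_0+\varepsilon)t}.$$

Also $h(2t)^{1/2}\ge c_\varepsilon e^{-(\lambda_0+\varepsilon/2)t}$ with $c_\varepsilon>0$. Letting $t\to\infty$ and then $\varepsilon\to0$ shows that $\kappa(s,t)\to0$ for fixed $s$. So the times $t_k$ exist. They tend to infinity, because $\kappa(t_k,t_{k+1})=1/2$ while $\kappa=1$ on the diagonal.

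The function $h$ is log-convex. Hence for $r\le s\le t$,

$$h(r+t)h(2s)\le h(r+s)h(s+t),$$

which says $\kappa(r,t)\le\kappa(r,s)\kappa(s,t)$. It follows that

$$\kappa(t_j,t_k)\le2^{-|j-k|}.$$

Take $\mu=\sum_kh(2t_k)^{-1/2}\delta_{t_k}$. Then

$$\int h\,d\mu=\sqrt{h(0)}\sum_k\kappa(0,t_k)<\infty.$$

The measure $J$ gives mass $\kappa(t_j,t_k)$ to the point $(t_j,t_k)$, so its diagonal alone has infinite mass. Put $\psi_n=\zeta_n(k)$ on $[t_k,t_{k+1})$. The discrete form of (4.1) gives energy $O(1/n)$, and Lemma 4.1 applies. ∎

## 5. The lattice: proof of Theorem E

Write $\langle x\rangle=1+|x|$, and note that $a+b=d/2$.

**Riesz kernels.** The kernels $R_\alpha$ are strictly positive. They satisfy $R_\alpha*R_{\alpha'}=R_{\alpha+\alpha'}$ when $\alpha+\alpha'<d/2$. We use the standard asymptotics

$$R_\alpha(x)=c_\alpha|x|^{2\alpha-d}\big(1+O(|x|^{-2})\big),\qquad c_\alpha=\frac{\Gamma(d/2-\alpha)}{4^\alpha\pi^{d/2}\Gamma(\alpha)}.\tag{5.1}$$

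To verify this, note that $R_\alpha$ is the sequence of Fourier coefficients of $\Phi^{-\alpha}$, where $\Phi(\xi)=\sum_j4\sin^2(\xi_j/2)$. Write $\Phi^{-\alpha}=\chi|\xi|^{-2\alpha}+r$, with $\chi$ a smooth cutoff equal to $1$ near $0$. The first term contributes $c_\alpha|x|^{2\alpha-d}$, up to a rapidly decreasing error.

The function $r$ is smooth on the torus away from $0$, with $|\partial^\gamma r|\le C_\gamma|\xi|^{2-2\alpha-|\gamma|}$. By integration by parts, its dyadic piece at $|\xi|\asymp2^{-j}$ contributes

$$O\big(2^{-j(d+2-2\alpha)}(1+2^{-j}|x|)^{-N}\big)$$

for every $N$. Summing over $j$ gives (5.1).

**The completion.** The operator $L^s$ is convolution with some $k_s\in\ell^1$. For $s<1$ this follows from

$$L^s=|\Gamma(-s)|^{-1}\int_0^\infty(1-P_t)t^{-s-1}dt,$$

and in general one multiplies by integer powers of $L$. Taking Fourier transforms gives $k_s*R_s=1_{\{0\}}$.

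Since $s<a$, we have $R_s\in\ell^q$. Thus $TF=R_s*F$ is defined for $F\in\ell^p$, and $L^sTF=TL^sF=F$.

The set $L^sC_c$ is dense in $\ell^p$. Indeed, if $\psi\in\ell^q$ annihilates it, then $L^N\psi=0$ for an integer $N>s$. The maximum principle, applied $N$ times, gives $\psi=0$. So the completion of $C_c$ in the norm $\|L^s\varphi\|_p$ is $T(\ell^p)$, and $TF$ has norm $\|F\|_p$.

**Asymptotics of the weight.** Put

$$f=R_{a-s},\qquad g=R_a^{q-1},\qquad u=Tg.$$

Then $w=f/u^{p-1}$ and $Tf=R_a=g^{p-1}$.

By (5.1), $g/R_b\to c_a^{q-1}/c_b$ at infinity. Any finite set of summation indices contributes only $O(|x|^{2s-d})=o(R_{b+s}(x))$ to $R_s*g$ and to $R_s*R_b$. Therefore $u\sim(c_a^{q-1}/c_b)R_{b+s}$. It follows that

$$g\asymp\langle x\rangle^{-d/p},\qquad fu\asymp\langle x\rangle^{-d},\qquad w\sim\frac{c_{a-s}}{c_a}\Big(\frac{c_b}{c_{b+s}}\Big)^{p-1}|x|^{-2sp}.$$

Both $c_{a-s}/c_a$ and $c_b/c_{b+s}$ equal $4^s\Gamma(a)\Gamma(b+s)/(\Gamma(b)\Gamma(a-s))$. This gives the stated constant.

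**The inequality and non-attainment.** Let $\mathbb E_x$ denote averaging over $y$ with the probabilities $R_s(x-y)g(y)/u(x)$. For $F=g\eta\in\ell^p$ we have $TF(x)=u(x)\mathbb E_x\eta$. Using $Tf=g^{p-1}$, we obtain

$$\|F\|_p^p-\sum w|TF|^p=\sum_xf(x)u(x)\big(\mathbb E_x|\eta|^p-|\mathbb E_x\eta|^p\big).\tag{5.2}$$

By Jensen's inequality the right side is nonnegative, and it vanishes only for constant $\eta$. Since $g\notin\ell^p$, this forces $F=0$.

**Criticality.** Put $Z=\log(\langle y\rangle/\langle x\rangle)$, and fix $0<\delta<\min\{b,a-s\}$. By (5.1),

$$\mathbb E_xe^{\pm2\delta Z}\asymp\langle x\rangle^{\mp2\delta}\,\frac{R_s*R_{b\pm\delta}(x)}{u(x)}\asymp1 .$$

Hence $\sup_x\mathbb E_xe^{2\delta|Z|}<\infty$. For $0<\varepsilon\le\delta/p$, Taylor's formula and Jensen's inequality give, uniformly in $x$,

$$\mathbb E_xe^{-p\varepsilon Z}\le1-p\varepsilon\,\mathbb E_xZ+C\varepsilon^2,\qquad(\mathbb E_xe^{-\varepsilon Z})^p\ge1-p\varepsilon\,\mathbb E_xZ .$$

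Take $F_\varepsilon(y)=g(y)\langle y\rangle^{-\varepsilon}$, which lies in $\ell^p$. For this function, (5.2) is at most

$$C\varepsilon^2\sum_x\langle x\rangle^{-d-p\varepsilon}=O(\varepsilon).$$

Moreover $TF_\varepsilon\uparrow u>0$ as $\varepsilon\downarrow0$. If the inequality holds with $w+v$, where $v\ge0$, then $\sum vu^p=0$. So $v=0$.

**Optimality near infinity.** As $\varepsilon\downarrow0$ we have $\|F_\varepsilon\|_p\to\infty$, while $0\le TF_\varepsilon\le u$. Setting $TF_\varepsilon$ equal to zero on a finite set $K$ therefore changes both norms by $O(1)$. Their ratio still tends to $1$. Since point evaluations are continuous, the modified functions can be approximated by finitely supported functions vanishing on $K$. ∎
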